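\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ner}{\mathrm{N}}
\newcommand{\class}{\mathrm{B}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\comma}[2]{#1/\!/#2}
\DeclareMathOperator{\diag}{diag}

\title{Homotopy fibres of $2$-functors through ordinary comma categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cegarra's extension of Quillen's Theorem B to
$2$-functors. Two adjunctions between ordinary categories replace the homotopy
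fibre $2$-category by a simplicial object of ordinary comma categories, to which
the classical argument applies. No geometric nerves, lax functors or lax
transformations are needed.
\end{abstract}

\section{Introduction and summary}

Quillen's Theorem B is the standard means of recognizing homotopy fibre
sequences among classifying spaces of small categories. This paper proves its
$2$-categorical form directly from the definition of the classifying space.

Let $F:\B\to\C$ be a functor. Quillen showed in \cite{quillen} that the comma
categories $z/F$ realize the homotopy fibres of $\class F:\class\B\to\class\C$,
provided that the morphisms of $\C$ induce homotopy equivalences between them.
By Segal's construction \cite{segal}, a small $2$-category also has a
classifying space, the realization of its double nerve. Bullejos and Cegarra
\cite{b-c} proved that the geometric nerve, whose simplices are normal lax
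functors, has the same homotopy type, and used it to extend Quillen's Theorem A
to $2$-functors. Cegarra then extended Theorem B \cite[Theorem 3.2]{cegarra},
with Gray's $2$-categories $\comma{z}{F}$ in the place of the comma categories.
His result is Theorem \ref{B} below.

Cegarra's proof rests on that comparison of nerves, on the homotopies induced by
lax transformations, and on an auxiliary fibre $2$-category for each normal lax
functor $[q]\rightsquigarrow\C$. Later proofs establish more general statements
and need more apparatus. Calvo, Cegarra and Heredia \cite{c-c-h} treat lax
functors between bicategories, by means of a Grothendieck construction on lax
diagrams of bicategories. Cegarra and Heredia \cite{c-h} work with double
nerves, as we do, and rely on a homotopy colimit theorem for $2$-diagrams of
$2$-categories, which they prove by iterating the codiagonal $\overline W$.
Ara \cite{ara} treats strict $\infty$-categories, using Street's nerve, the
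sesquifunctoriality of the lax comma construction, contractions of the orientals
and a theorem of Rezk. Gepner and Heine \cite{g-h} obtain a version for weak
higher categories within their theory of oriented colimits.

In the proof given here, all the work with $2$-cells is done in one lemma, which
needs no hypothesis on $F$. The strings of $q$ vertically composable $2$-cells
of $\C$ are the morphisms of an ordinary category $\C_q$. A $2$-functor $F$
gives functors $F_q:\B_q\to\C_q$, and hence ordinary comma categories $z/F_q$.
In Lemma \ref{compare} we construct two inclusions of simplicial categories
$$(\comma{z}{F})_\bullet\ \hookrightarrow\ \M_\bullet\ \hookleftarrow\ z/F_\bullet .$$
Their nerves are bisimplicial maps. The first has a left adjoint when one degree
is fixed, and the second has a right adjoint when the other degree is fixed, so
both are weak equivalences. After this, Quillen's argument can be followed with
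$z/F_\bullet$ in the place of $z/F$. The only results used without proof are the
textbook facts collected in Section \ref{prelim}. In particular, we assume
neither a comparison of nerves, nor a homotopy colimit theorem, nor any form of
Theorem A or B.

Let us say where the ingredients come from. The existence of an equivalence
between the two ends of the diagram above is known. Up to variance, it is a case
of \cite[Theorem 4.5(i)]{cegarra}, and also of the comparison by Gill and
Sarazola \cite{g-s} between the $2$-category and the double category of
elements. Both proofs go through $\overline W$ and the theorem that
$\overline W$ is weakly equivalent to the diagonal \cite{c-r}, and Gill and
Sarazola show that the obvious attempts at a direct bisimplicial map fail in
both directions. Our contribution is the middle term $\M_\bullet$ with its two
adjunctions, and its use as the starting point for Theorem B. The remaining
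steps are classical. They amount to Theorem B for simplicial categories,
versions of which are due to Waldhausen \cite{waldhausen} and Meyer
\cite{meyer}. Lemma \ref{total} and the final diagram are adapted from
\cite{quillen}. Lemma \ref{fibre} and its proof are Moerdijk's
\cite[Theorem 2.1]{moerdijk} (see also \cite{m-n}), whose relevance to
$2$-categories is noted in \cite[\S4]{cegarra}. We prove these steps in full.

The paper has two further sections. Section \ref{prelim} fixes notation and
states the facts we quote. Section \ref{main} contains the theorem and its
proof.

\section{Preliminaries and notations}\label{prelim}

All categories and $2$-categories under study are small. We regard $[n]$ as the
category $0\to1\to\cdots\to n$, and the $n$-simplices of the nerve $\ner\A$ of a
category $\A$ are the functors $[n]\to\A$. (The opposite convention, used in
\cite{cegarra}, gives naturally homeomorphic realizations.) A \emph{simplicial
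category} $\A_\bullet$ is a simplicial object in $\cat$, and its nerve
$\ner\A_\bullet$ is the bisimplicial set $(p,q)\mapsto\ner_p\A_q$.

A simplicial map is a \emph{weak equivalence} if its realization is a homotopy
equivalence. A bisimplicial map is called a weak equivalence if its diagonal is
one, and a simplicial functor if its nerve is one. The next two facts are in
\cite[\S1]{quillen} and \cite[IV, Proposition 1.7]{g-j}, respectively.

\begin{fact}\label{adj}
A functor with a left or a right adjoint induces a weak equivalence of nerves.
In particular, a category with an initial or a terminal object has a
contractible nerve.
\end{fact}

\begin{fact}\label{real}
A bisimplicial map $S\to T$ is a weak equivalence if $S_{p,*}\to T_{p,*}$ is one
for every $p$, or if $S_{*,q}\to T_{*,q}$ is one for every $q$.
\end{fact}

We also use the small object argument and the following basic properties of
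simplicial sets \cite[Chapters I and II]{g-j}.

\begin{fact}\label{model}
{\rm(i)} Injective weak equivalences are stable under coproducts, pushouts and
countable composition.

{\rm(ii)} A pullback square along a Kan fibration is homotopy cartesian.

{\rm(iii)} The property of being homotopy cartesian is invariant under
cornerwise weak equivalences of squares, and is preserved by realization. If two
squares are stacked and the lower one is homotopy cartesian, then the upper one
is homotopy cartesian if and only if the composite is.
\end{fact}

In a $2$-category $\C$, we call the $1$-cells \emph{morphisms} and the $2$-cells
\emph{deformations}. We write $\circ$ for horizontal and $\cdot$ for vertical
composition. For $q\geq0$, let $\C_q$ be the category with the objects of $\C$
whose morphisms $x\to y$ are the functors $u:[q]\to\C(x,y)$, that is, the
strings of deformations
$$u(0)\Rightarrow u(1)\Rightarrow\cdots\Rightarrow u(q).$$
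These are composed termwise by $\circ$. We identify a morphism of $\C$ with the
corresponding constant string. Precomposition with the maps $[q']\to[q]$ makes
$\C_\bullet$ a simplicial category, and a $2$-functor $F:\B\to\C$ induces a
simplicial functor $F_\bullet:\B_\bullet\to\C_\bullet$. The bisimplicial set
$\ner\C_\bullet$ is the \emph{double nerve} of $\C$, and the \emph{classifying
space} of $\C$ is by definition
$$\class\C=|\diag\ner\C_\bullet|.$$

\section{Homotopy cartesian squares from ordinary comma categories}\label{main}

Let $F:\B\to\C$ be a $2$-functor and $z$ an object of $\C$. The \emph{homotopy
fibre $2$-category} $\comma{z}{F}$ \cite{gray,cegarra} has the following cells.
\begin{itemize}
\item An object $(x,v)$ is an object $x$ of $\B$ with a morphism $v:z\to Fx$.
\item A morphism $(u,\beta):(x,v)\to(x',v')$ is a morphism $u:x\to x'$ with a
deformation $\beta:Fu\circ v\Rightarrow v'$.
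\item A deformation $(u,\beta)\Rightarrow(\bar u,\bar\beta)$ is a deformation
$\alpha:u\Rightarrow\bar u$ with $\beta=\bar\beta\cdot(F\alpha\circ1_v)$.
\end{itemize}
Deformations compose as in $\B$, and morphisms by the rule
\begin{equation}\label{comp}
(u',\beta')\circ(u,\beta)=\big(u'\circ u,\ \beta'\cdot(1_{Fu'}\circ\beta)\big).
\end{equation}
For $F=1_\C$ we write $\comma{z}{\C}$. There are $2$-functors
\begin{equation}\label{maps}
\begin{array}{lll}
\Phi:\comma{z}{F}\to\B,&(x,v)\mapsto x,&(u,\beta)\mapsto u,\\[2pt]
F':\comma{z}{F}\to\comma{z}{\C},&(x,v)\mapsto(Fx,v),&(u,\beta)\mapsto(Fu,\beta),\\[2pt]
w^*:\comma{z}{F}\to\comma{z'}{F},\quad&(x,v)\mapsto(x,v\circ w),\quad&
(u,\beta)\mapsto(u,\beta\circ1_w),
\end{array}
\end{equation}
the last for each morphism $w:z'\to z$ of $\C$. They send a deformation $\alpha$
to $\alpha$, $F\alpha$ and $\alpha$, respectively.

\begin{theorem}[Cegarra]\label{B}
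Let $F:\B\to\C$ be a $2$-functor. Assume that
$\class w^*:\class(\comma{z}{F})\to\class(\comma{z'}{F})$ is a homotopy
equivalence for each morphism $w:z'\to z$ of $\C$. Then, for each object $z$ of
$\C$, the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\class(\comma{z}{F})\ar[r]^-{\class\Phi}\ar[d]_{\class F'}&\class\B\ar[d]^{\class F}\\
\class(\comma{z}{\C})\ar[r]^-{\class\Phi}&\class\C}}
\end{equation}
is homotopy cartesian, and $\class(\comma{z}{\C})$ is contractible. Hence each
object $x$ of $\B$ with $Fx=z$ gives a homotopy fibre sequence
$\class(\comma{z}{F})\to\class\B\to\class\C$, based at $(x,1_z)$, $x$ and $z$,
and an exact sequence
$$\cdots\to\pi_{n+1}\class\C\to\pi_n\class(\comma{z}{F})\to\pi_n\class\B
\to\pi_n\class\C\to\cdots.$$
\end{theorem}

The proof takes three lemmas. The first compares $\comma{z}{F}$ with the
ordinary comma categories $z/F_q$. An object of $z/F_q$ is a pair $(x,v)$ with
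$v:z\to Fx$ in $\C_q$, and a morphism $(x,v)\to(x',v')$ is a morphism
$u:x\to x'$ of $\B_q$ with $Fu\circ v=v'$. As $q$ varies, they form a simplicial
category $z/F_\bullet$.

Let $\M_q=\M_q(z,F)$ be the following category. Its objects are those of
$z/F_q$. A morphism $(u,\beta):(x,v)\to(x',v')$ is a morphism $u:x\to x'$ of
$\B_q$ together with a natural transformation
$$\beta:Fu\circ v\Rightarrow v'\qquad\text{of functors }[q]\to\C(z,Fx').$$
Composition is given by (\ref{comp}), and precomposition with the maps
$[q']\to[q]$ makes $\M_\bullet$ a simplicial category.

The morphisms in which $\beta$ is an identity form the subcategory $z/F_q$. On
the other hand, if $v$ and $v'$ are constant, the naturality of $\beta$ says
exactly that $(u(0),\beta(0))\Rightarrow\cdots\Rightarrow(u(q),\beta(q))$ is a
string of deformations in $\comma{z}{F}$. So $(\comma{z}{F})_q$ is the full
subcategory of $\M_q$ on the objects with $v$ constant. This gives inclusions
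\begin{equation}\label{cospan}
(\comma{z}{F})_\bullet\ \hookrightarrow\ \M_\bullet\ \hookleftarrow\ z/F_\bullet .
\end{equation}
The formulas (\ref{maps}) define simplicial functors on $\M_\bullet$ as well,
and they preserve both subcategories. Thus the inclusions (\ref{cospan}) commute
with $\Phi$, $F'$ and $w^*$.

\begin{lemma}\label{compare}
For any $2$-functor $F$ and any object $z$, both inclusions
{\rm(\ref{cospan})} are weak equivalences.
\end{lemma}

\begin{proof}
By Facts \ref{adj} and \ref{real}, it is enough to find an adjoint to each
inclusion after fixing one of the two degrees in $\ner_p\M_q$.

\emph{For the first inclusion, fix $q$.} Given an object $(x,v)$ of $\M_q$, let
$\lambda:v\Rightarrow v(q)$ be the natural transformation with components
$\lambda(j)=v(j\to q)$. It gives a morphism
$$(1_x,\lambda):(x,v)\longrightarrow(x,v(q)).$$
Let $(u,\beta):(x,v)\to(x',v')$ be any morphism with $v'$ constant. A
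factorization of it through $(1_x,\lambda)$ amounts to a natural transformation
$\gamma:Fu\circ v(q)\Rightarrow v'$ with
$\gamma\cdot(1_{Fu}\circ\lambda)=\beta$. Since $q$ is terminal in $[q]$, a
natural transformation to a constant functor is determined by its component at
$q$, which can be prescribed freely. As $\lambda(q)$ is an identity, the
equation reduces to $\gamma(q)=\beta(q)$, and it has exactly one solution. So
$(x,v)\mapsto(x,v(q))$ is left adjoint to the inclusion
$(\comma{z}{F})_q\hookrightarrow\M_q$.

\emph{For the second inclusion, fix $p$.} The simplicial set
$q\mapsto\ner_p\M_q$ is the nerve of the following category $\M^p$. Its objects
are the strings of morphisms in $\comma{z}{F}$
$$s:\quad(x_0,v_0)\xrightarrow{(u_1,\beta_1)}(x_1,v_1)\longrightarrow\cdots
\xrightarrow{(u_p,\beta_p)}(x_p,v_p).$$
There are morphisms $s\to\bar s$ only when the two strings have the same objects
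$x_i$. They are the families of deformations $\phi_i:v_i\Rightarrow\bar v_i$
$(0\leq i\leq p)$ and $\alpha_i:u_i\Rightarrow\bar u_i$ $(1\leq i\leq p)$ with
\begin{equation}\label{nat}
\phi_i\cdot\beta_i=\bar\beta_i\cdot(F\alpha_i\circ\phi_{i-1}),\qquad1\leq i\leq p,
\end{equation}
and they compose vertically. Indeed, a functor $[q]\to\M^p$ consists of objects
$x_i$, functors $v_i$ and $u_i$ on $[q]$, and transformations
$\beta_i:Fu_i\circ v_{i-1}\Rightarrow v_i$, whose naturality is (\ref{nat}).

Call $s$ \emph{strict} if every $\beta_i$ is an identity. Then
$q\mapsto\ner_p(z/F_q)$ is the nerve of the full subcategory of strict strings.
If $s$ is strict and $\bar s$ is arbitrary, the equations (\ref{nat}) define
$\phi_1,\dots,\phi_p$ recursively and impose no other condition. A morphism
$s\to\bar s$ is therefore an arbitrary family
$(\phi_0,\alpha_1,\dots,\alpha_p)$. It follows that the forgetful functor
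$$\M^p\longrightarrow\bigsqcup_{x_0,\dots,x_p}
\C(z,Fx_0)\times\B(x_0,x_1)\times\cdots\times\B(x_{p-1},x_p),\qquad
s\mapsto(v_0,u_1,\dots,u_p),$$
identifies the subcategory of strict strings with its target, and is right
adjoint to the inclusion of that subcategory.
\end{proof}

We may now work with the simplicial sets
$$X(z)=\diag\ner(z/F_\bullet).$$
A $q$-simplex $a$ of $X(z)$ is a string $x_0\to\cdots\to x_q$ in $\B_q$ together
with a morphism $v:z\to Fx_0$ of $\C_q$. For any $w:z'\to z$ in $\C_q$, constant
or not, replacing $v$ by $v\circ w$ gives a $q$-simplex $w^*a$ of $X(z')$. This
is functorial in $w$, and $\eta^*(w^*a)=(w\eta)^*(\eta^*a)$ for every
$\eta:[q']\to[q]$. Hence there is a bisimplicial set $E$ with
$$E_{p,q}=\big\{(z_0\to\cdots\to z_p,\ a)\ :\
z_0\to\cdots\to z_p\text{ in }\C_q,\ \ a\in X(z_p)_q\big\}.$$
A map $[q']\to[q]$ acts on both entries. A map $\xi:[p']\to[p]$ acts on the
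string as in $\ner\C_q$, and sends $a$ to $w^*a$, where $w$ is the composite
$z_{\xi(p')}\to z_p$. Keeping only the string of $z$'s, or only the string of
$x$'s, defines maps
$$\Psi:E\to\ner\C_\bullet,\qquad\Phi:\diag E\to\diag\ner\B_\bullet .$$
The fibre of $\diag\Psi$ over an object $z$ is $X(z)$, and on this fibre $\Phi$
is the map induced by $\Phi:z/F_\bullet\to\B_\bullet$.

\begin{lemma}\label{total}
For any $2$-functor $F$, the map $\Phi:\diag E\to\diag\ner\B_\bullet$ is a weak
equivalence.
\end{lemma}

\begin{proof}
It is the diagonal of a bisimplicial map $E_{p,q}\to\ner_q\B_q$ whose target is
constant in $p$. For fixed $q$ the target is discrete, and the fibre over
$x_0\to\cdots\to x_q$ is the nerve of the category $\C_q/Fx_0$, which has a
terminal object. Apply Facts \ref{adj} and \ref{real}.
\end{proof}

The hypothesis of the theorem is used only in the last lemma, whose proof
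follows \cite{moerdijk}.

\begin{lemma}\label{fibre}
Assume that $w^*:X(z)\to X(z')$ is a weak equivalence for each morphism
$w:z'\to z$ of $\C$. Then, for each object $z$, the following square is homotopy
cartesian:
$$\xymatrix{X(z)\ar[r]\ar[d]&\diag E\ar[d]^{\diag\Psi}\\
pt\ar[r]^-{z}&\diag\ner\C_\bullet .}$$
\end{lemma}

\begin{proof}
For a bisimplicial set $K$ over $\ner\C_\bullet$, write $E_K$ for the pullback
of $E$ to $K$. Let $\Delta[n,n]$ be the bisimplicial set whose $(p,q)$-simplices
are the pairs $(\xi:[p]\to[n],\ \eta:[q]\to[n])$. For $n\geq1$ and
$0\leq k\leq n$, let $\Lambda^k[n,n]$ consist of the pairs in which $\xi$ and
$\eta$ miss a common element $j\neq k$. This is a union of copies of
$\Delta[n-1,n-1]$, one for each $j\neq k$, which meet pairwise in copies of
$\Delta[n-2,n-2]$ just as the faces of a horn do. So maps from $\Delta[n,n]$ and
$\Lambda^k[n,n]$ to a bisimplicial set $S$ are the same as maps from $\Delta[n]$
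and $\Lambda^k[n]$ to $\diag S$.

The realization of $\diag\Lambda^k[n,n]$ is a union of convex subsets of
$|\Delta[n]|\times|\Delta[n]|$ containing the vertex $(k,k)$, so it is
contractible. Thus the inclusion
\begin{equation}\label{horn}
\Lambda^k[n,n]\hookrightarrow\Delta[n,n]
\end{equation}
is a weak equivalence. We claim that, for every map
$\Delta[n,n]\to\ner\C_\bullet$, so is
$E_{\Lambda^k[n,n]}\hookrightarrow E_{\Delta[n,n]}$.

Such a map is a string $z_0\to\cdots\to z_n$ in $\C_n$. Let
$w_i:[n]\to\C(z_i,z_n)$ be its composite from $z_i$ to $z_n$, and let $K$ be
either side of (\ref{horn}). The $(p,q)$-simplices of $E_K$ are the triples
$(\xi,\eta,a)$ with $(\xi,\eta)\in K_{p,q}$ and $a\in X(z_{\xi(p)})_q$.
Regarding $X(z_n)$ as constant in $p$, we have a bisimplicial map
$$\theta_K:K\times X(z_n)\longrightarrow E_K,\qquad
(\xi,\eta,a)\longmapsto\big(\xi,\eta,(w_{\xi(p)}\eta)^*a\big).$$
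For fixed $p$, it is the coproduct over all $\xi:[p]\to[n]$ of maps
$$K_\xi\times X(z_n)\longrightarrow K_\xi\times X(z_{\xi(p)})$$
over $K_\xi=\{\eta:(\xi,\eta)\in K\}\subseteq\Delta[n]$. Each $K_\xi$ is either
$\Delta[n]$ or a union of faces containing the vertex $k$, so it is empty or it
contracts to $k$. Over that vertex the map is $w_{\xi(p)}(k)^*$, which is a weak
equivalence by assumption. Hence each of these maps is a weak equivalence, and
so is $\theta_K$, by Fact \ref{real}. The two maps $\theta_K$ commute with the
inclusions, and the product of (\ref{horn}) with $X(z_n)$ is a weak equivalence.
This proves the claim.

By the small object argument, the map $z:pt\to\ner\C_\bullet$ factors as
$pt\to P\to\ner\C_\bullet$, where the first map is a countable composite of
pushouts of coproducts of the inclusions (\ref{horn}), and the second has the
right lifting property with respect to them. The lifting property says that
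$\diag P\to\diag\ner\C_\bullet$ is a Kan fibration. On bisimplicial sets over
$\ner\C_\bullet$, the functors $K\mapsto\diag K$ and $K\mapsto\diag E_K$
preserve colimits, and we have shown that they send the inclusions (\ref{horn})
to injective weak equivalences. By Fact \ref{model}(i), the maps
$pt\to\diag P$ and $X(z)\to\diag E_P$ are weak equivalences. So the square in
the statement is weakly equivalent to the pullback square of $\diag\Psi$ along a
Kan fibration, and it is homotopy cartesian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{compare}, the hypothesis of the theorem is equivalent to that of
Lemma \ref{fibre}. Let $X'(z)$ and $E'$ denote $X(z)$ and $E$ for the
$2$-functor $1_\C$. Each category $z/\C_q$ has an initial object, so $X'(z)$ is
contractible by Facts \ref{adj} and \ref{real}. Therefore Lemma \ref{fibre}
applies to $1_\C$ too, and $\class(\comma{z}{\C})$ is contractible by Lemma
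\ref{compare}.

Applying $F$ to the strings of $x$'s gives the upper vertical maps of a
commutative diagram
$$\xymatrix@C=36pt{
X(z)\ar[r]\ar[d]\ar@{}[dr]|{(a)}&\diag E\ar[r]^-{\Phi}\ar[d]\ar@{}[dr]|{(c)}&
\diag\ner\B_\bullet\ar[d]\\
X'(z)\ar[r]\ar[d]\ar@{}[dr]|{(b)}&\diag E'\ar[r]_-{\Phi}\ar[d]^{\diag\Psi}&
\diag\ner\C_\bullet\\
pt\ar[r]_-{z}&\diag\ner\C_\bullet .&}$$
Lemma \ref{fibre} shows that $(b)$ and the composite of $(a)$ with $(b)$ are
homotopy cartesian, and hence so is $(a)$. The horizontal maps of $(c)$ are weak
equivalences by Lemma \ref{total}, so the composite of $(a)$ with $(c)$ is
homotopy cartesian. The inclusions (\ref{cospan}) for $F$ and for $1_\C$ connect
the realization of this composite to the square (\ref{square}) by two maps of
squares, which are cornerwise homotopy equivalences by Lemma \ref{compare}. Thus
(\ref{square}) is homotopy cartesian.

Finally, choose a contraction of $\class(\comma{z}{\C})$ that fixes the vertex
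$(z,1_z)$. It defines a map from $\class(\comma{z}{F})$ to the homotopy fibre of
$\class F$ at $z$, which is an equivalence because (\ref{square}) is homotopy
cartesian. This map lies over $\class\B$ and sends $(x,1_z)$ to $x$ with the
constant path. The based fibre sequence and its exact sequence follow.
\end{proof}

As in \cite{cegarra}, one recovers the Theorem A of \cite{b-c}.

\begin{corollary}
A $2$-functor $F:\B\to\C$ for which all the spaces $\class(\comma{z}{F})$ are
contractible induces a homotopy equivalence $\class\B\to\class\C$.
\end{corollary}

\begin{proof}
Theorem \ref{B} applies, and shows that every homotopy fibre of $\class F$ is
contractible.
\end{proof}

\begin{remark}
The proof of Lemma \ref{compare} uses only that $x\mapsto\C(z,Fx)$ is a
$2$-functor $\B\to\cat$. Given any $2$-functor $H:\B\to\cat$, read $Hx$ for
$\C(z,Fx)$ and $(Hu)(v)$ for $Fu\circ v$. The same two adjunctions then show
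that the $2$-categorical Grothendieck construction $\int_\B H$ has the homotopy
type of the simplicial category
$$[p]\mapsto\bigsqcup_{x_0,\dots,x_p}Hx_0\times\B(x_0,x_1)\times\cdots\times\B(x_{p-1},x_p).$$
This proves the covariant form of the homotopy colimit theorem
\cite[Theorem 4.5(i)]{cegarra} without the codiagonal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ara} D. Ara, A Quillen Theorem B for strict $\infty$-categories,
J. Lond. Math. Soc. (2) 100 (2019); arXiv:1808.02650.

\bibitem{b-c} M. Bullejos, A. M. Cegarra, On the geometry of 2-categories and
their classifying spaces, $K$-Theory 29, 211--229 (2003).

\bibitem{c-c-h} M. Calvo, A. M. Cegarra, B. A. Heredia, Bicategorical homotopy
fiber sequences, J. Homotopy Relat. Struct. 9 (2014); arXiv:1305.3750.

\bibitem{cegarra} A. M. Cegarra, Homotopy fibre sequences induced by 2-functors,
J. Pure Appl. Algebra 215 (2011); arXiv:0909.4229.

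\bibitem{c-h} A. M. Cegarra, B. A. Heredia, Homotopy colimits of 2-functors,
J. Homotopy Relat. Struct. 11 (2016); arXiv:1504.06114.

\bibitem{c-r} A. M. Cegarra, J. Remedios, The relationship between the diagonal
and the bar constructions on a bisimplicial set, Topology Appl. 153, 21--51
(2005).

\bibitem{g-h} D. Gepner, H. Heine, Colimits in oriented category theory,
arXiv:2608.02592 (2026).

\bibitem{g-s} A. Gill, M. Sarazola, Thomason's colimit theorem for the double
category of elements, arXiv:2506.08246 (2025).

\bibitem{g-j} P. G. Goerss, J. F. Jardine, Simplicial Homotopy Theory, Progress
in Mathematics 174, Birkh\"auser, Basel (1999).

\bibitem{gray} J. W. Gray, Closed categories, lax limits and homotopy limits,
J. Pure Appl. Algebra 19, 127--158 (1980).

\bibitem{meyer} J.-P. Meyer, Mappings of bar constructions, Israel J. Math. 48
(1984).

\bibitem{moerdijk} I. Moerdijk, Bisimplicial sets and the group-completion
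theorem, in \emph{Algebraic K-theory: connections with geometry and topology},
225--240, Kluwer, Dordrecht (1989).

\bibitem{m-n} I. Moerdijk, J. Nuiten, An extension of Quillen's Theorem B,
Algebr. Geom. Topol. 20 (2020); arXiv:1804.01835.

\bibitem{quillen} D. Quillen, Higher algebraic K-theory: I, in \emph{Algebraic
K-theory I}, Lecture Notes in Math. 341, 85--147, Springer (1973).

\bibitem{segal} G. B. Segal, Classifying spaces and spectral sequences, Publ.
Math. IH\'ES 34, 105--112 (1968).

\bibitem{waldhausen} F. Waldhausen, Algebraic K-theory of spaces, a manifold
approach, in \emph{Current trends in algebraic topology}, Part 1, CMS Conf.
Proc. 2, Amer. Math. Soc. (1982).

\end{thebibliography}
\end{document}
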